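\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{innerletter}{Theorem}
\newenvironment{lettered}[1]{\renewcommand{\theinnerletter}{#1}\begin{innerletter}}{\end{innerletter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}(2,\mathbb{C})}
\newcommand{\PSL}{\operatorname{PSL}(2,\mathbb{C})}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Reidemeister torsion and genus two mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

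\begin{abstract}
We prove that the Reidemeister torsion of a hyperbolic knot, twisted by either $\SL$ lift of the holonomy, is invariant under genus two mutation. We also prove that the torsion of the symmetric cube of the lift with meridian trace $+2$ is invariant under Conway mutation. This answers two questions of Menal-Ferrer and Porti. Both results are special cases of statements about general representations, which we deduce from a parity theorem for the twisted cohomology of $3$-manifolds with a boundary component of genus two.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of results}

Let $K\subset S^3$ be a hyperbolic knot with exterior $M$. The holonomy of $M$ has two lifts $\rho_K^{\pm}\colon\pi_1(M)\to\SL$, which send a meridian to a matrix of trace $\pm2$. Let $\sigma_n$ be the $n$-dimensional irreducible representation of $\SL$. For even $n$, the representations $\sigma_n\circ\rho_K^{\pm}$ are acyclic \cite{MP2}, and their Reidemeister torsions $\tor_n(M,\rho_K^{\pm})\in\C^*$ are invariants of $K$, with no sign ambiguity. For $n=2$ they are, up to sign, the values at $t=\pm1$ of the hyperbolic torsion polynomial $\cT_K(t)$ of Dunfield, Friedl and Jackson \cite{DFJ}.

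Given a closed surface $F\subset M$ of genus two, one can cut along $F$ and reglue by the hyperelliptic involution $\tau$. The result is the exterior $M^\tau$ of a knot $K^\tau\subset S^3$, called a \emph{genus two mutant} of $K$. It is hyperbolic and has the same volume as $K$, by work of Ruberman \cite{Ru}. Every Conway mutation is a composition of at most two genus two mutations, but genus two mutation preserves fewer invariants. For example, it can change the HOMFLY-PT polynomial \cite{DGST}.

The polynomial $\cT_K$ can distinguish Conway mutants \cite{DFJ}. Nevertheless, Menal-Ferrer and Porti \cite{MP1} proved that $\tor_2$ is invariant under Conway mutation, and they asked whether it is invariant under genus two mutation. Our first result says that it is.

\begin{lettered}{A}\label{thm:A}
Let $K\subset S^3$ be a hyperbolic knot and let $K^\tau$ be a genus two mutant of $K$. Then
\[
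\tor_2(M,\rho_K^{\pm})=\tor_2(M^\tau,\rho_{K^\tau}^{\pm}).
\]
\end{lettered}

The same argument gives information about other values of the torsion polynomial.

\begin{corollary}\label{cor:poly}
In Theorem \ref{thm:A}, let $w\geq0$ generate the group of linking numbers of $K$ with loops in $F$. Then $\cT_{K^\tau}(t)\equiv t^k\,\cT_K(t)$ modulo $t^{2w}-1$, for some $k\in\Z$. If $w=0$, then $\cT_{K^\tau}=\cT_K$.
\end{corollary}

Higher-dimensional torsions behave differently. It is computed in \cite{MP1} that the Conway and Kinoshita--Terasaka knots are distinguished by $\tor_6$, and also by $\tor_4$ for the lift of trace $-2$. Menal-Ferrer and Porti asked what happens to $\tor_4$ for the lift of trace $+2$. Our second result settles this case.

\begin{lettered}{B}\label{thm:B}
Let $K\subset S^3$ be a hyperbolic knot and let $K^\tau$ be a Conway mutant of $K$. Then
\[
\tor_4(M,\rho_K^{+})=\tor_4(M^\tau,\rho_{K^\tau}^{+}).
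\]
\end{lettered}

\subsection{Representations other than the holonomy}

Any $\SL$ representation $\rho$ which is irreducible on a separating mutation surface has a mutant $\rho^\tau$; see Section \ref{sec:mutant}. Theorems \ref{thm:A} and \ref{thm:B} follow from two statements in which hyperbolic geometry plays no role.

\begin{lettered}{A$'$}\label{thm:Ap}
Let $M$ be a compact, connected, oriented $3$-manifold whose boundary is empty or a union of tori. Let $F$ be a closed separating surface of genus two in its interior, and let $\rho\colon\pi_1(M)\to\SL$ be irreducible on $F$. Then $\rho$ is acyclic if and only if $\rho^\tau$ is, and in that case $\tor_2(M,\rho)=\tor_2(M^\tau,\rho^\tau)$.
\end{lettered}

\begin{lettered}{B$'$}\label{thm:Bp}
Let $M$ be the exterior of a knot in $S^3$, and let $M^\tau$ be obtained by mutation along a Conway sphere which meets $M$ in $S$. Let $\rho\colon\pi_1(M)\to\SL$ be acyclic and irreducible on $S$, with meridian trace $2$. Then $\sigma_4\circ\rho$ is acyclic if and only if $\sigma_4\circ\rho^\tau$ is, and in that case $\tor_4(M,\rho)=\tor_4(M^\tau,\rho^\tau)$.
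\end{lettered}

Theorem \ref{thm:Ap} goes beyond \cite{MP1} even for Conway mutation. The results of \cite[Sec.\ 4]{MP1} cover generic points on the components of the representation variety which contain $\rho_K^\pm$, and are conditional on the other components.

The hypothesis that $F$ separates is automatic for knots in $S^3$. We show in Proposition \ref{prop:nonsep} that it cannot be removed, even for holonomy representations of closed hyperbolic manifolds.

\subsection{Summary of the proofs}

Write $M=M_1\cup_FM_2$, and let $V_{2r}$ be the local system defined by $\sigma_{2r}\circ\rho$. Since $V_{2r}$ is symplectic, the cup product on $H^1(F;V_{2r})$ is symmetric. Its maximal isotropic subspaces therefore form two families. The involution $\tau$ induces an isometry $T$ with $T^2=-1$, whose $\pm i$ eigenspaces we call $E^\pm$. When $r=1$, the map $T$ preserves every member of the family not containing $E^\pm$. The torsion is unchanged provided that the image of $H^1(M_1;V_2)$ belongs to that family.

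For Conway spheres, this reduction is due to Menal-Ferrer and Porti \cite[Sec.\ 2--3]{MP1}. They identify the family by deforming the hyperbolic structure on a tangle until it matches that of a symmetric tangle. As they point out, their argument needs two involutions, whereas only one is available in genus two. We replace it by the following topological statement.

\begin{lettered}{C}\label{thm:C}
Let $N$ be a compact, connected, oriented $3$-manifold whose boundary consists of a surface $F$ of genus two and possibly some tori. Let $\rho\colon\pi_1(N)\to\SL$ be irreducible on $F$, and suppose that $V_{2r}$ is acyclic on each of the tori. Then, for either sign,
\[
\dim\{z\in H^1(N;V_{2r}) : z|_F\in E^\pm\}\equiv r \pmod 2.
\]
\end{lettered}

This is a relative counterpart of the fact that a closed oriented $3$-manifold has even semicharacteristic with symplectic coefficients; see Sawin--Wood \cite{SW} and Abdurrahman--Venkatesh \cite{AV}. To prove it, we express the left-hand side as the dimension of an intersection of two maximal isotropic subspaces in the cohomology of a Heegaard surface. As in Mumford's work on theta characteristics \cite{Mu}, the parity of such a dimension is constant in families. Although $\rho$ may be rigid, its restrictions to the two sides of the splitting can be deformed independently, until each extends over a handlebody. The two deformations can be compared because the irreducible character variety of the Heegaard surface is simply connected. Abouzaid and Manolescu \cite{AM} use the same property in constructing $\SL$ Floer homology.

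Theorem \ref{thm:Ap} follows from the case $r=1$. For Theorem \ref{thm:Bp} we apply Theorem \ref{thm:C} twice to a tangle exterior. The case $r=1$ determines how the involution acts on the vectors fixed by the meridians. The case $r=2$ then identifies the relevant family in the parabolic cohomology of the Conway sphere.

\section{Context and background material}

\subsection{Notation and conventions}

\begin{itemize}
\item We put $G=\SL$. For a connected manifold $Y$, we write $R(Y)=\operatorname{Hom}(\pi_1(Y),G)$. The Zariski open subset of irreducible representations is $R_{irr}(Y)$, and its quotient by conjugation is $X_{irr}(Y)$.
\item A representation is \emph{irreducible on} a connected subspace if its pullback to the fundamental group of that subspace is irreducible. It is \emph{acyclic} if all of its twisted cohomology groups vanish.
\item We write $V=V_{2r}$ both for $\operatorname{Sym}^{2r-1}\C^2$ and for the associated local system. Cohomology has coefficients in $V$ unless otherwise indicated.
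\item We refer to \cite{Mi,Tu} for Reidemeister torsion. It is computed from a unimodular basis of flat sections over each cell. Since $V$ has even rank, the order and orientations of the cells do not matter.
\end{itemize}

The Zariski closure of an irreducible subgroup of $G$ is $G$, the normalizer of a maximal torus, or a non-cyclic finite group. Each of these contains $-1$, which acts on $V$ by $-1$. Thus $V$ has no invariants or coinvariants under an irreducible representation.

\subsection{Lagrangian subspaces}\label{sec:lag}

Let $W$ be a complex vector space of dimension $4m>0$ with a nondegenerate symmetric bilinear form. By a \emph{Lagrangian} we mean an isotropic subspace of dimension $2m$. For Lagrangians $L,L'$, put
\[
[L,L']=\dim(L\cap L') \bmod 2.
\]
It is classical that the space of Lagrangians has two connected components, which we call \emph{families}, and that $L,L'$ lie in the same family if and only if $[L,L']=0$. In particular,
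\begin{equation}\label{eq:cocycle}
[L,L'']=[L,L']+[L',L''].
\end{equation}

\begin{lemma}\label{lem:reduce}
Let $I\subset W$ be an isotropic plane and let $L$ be a Lagrangian. Then $L_I:=(L\cap I^\perp)+I$ is a Lagrangian, and $[L,L_I]=\dim(L\cap I)\bmod 2$.
\end{lemma}

\begin{proof}
Let $k=\dim(L\cap I)$. The space $L\cap I^\perp=(L+I)^\perp$ has dimension $2m-2+k$. Hence the isotropic subspace $L_I$ has dimension $2m$. Since $L_I\subset I^\perp$, we have $L\cap L_I=L\cap I^\perp$.
\end{proof}

Let $\Sigma$ be a closed oriented surface of genus $g\geq2$ and let $\rho\in R_{irr}(\Sigma)$. Then $H^*(\Sigma)$ is concentrated in degree one and has dimension $4r(g-1)$. The cup product and the invariant symplectic form on $V$ define a nondegenerate symmetric form on it. For any compact oriented $3$-manifold $N$ and any $\rho\in R(N)$, Poincar\'e--Lefschetz duality shows that the image of $H^1(N)\to H^1(\partial N)$ is its own orthogonal complement.

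\subsection{Mutation of local systems}\label{sec:mutant}

Let $F$ be a closed oriented surface of genus two. Its hyperelliptic involution $\tau$ fixes every $G$-character of $\pi_1(F)$; see \cite{Ru,Ti}. If $\rho\in R_{irr}(F)$, it follows that $\tau$ lifts to a flat unimodular bundle map $T$ of $V_2$. By Schur's lemma, $T$ is unique up to sign, and the pairs $(\rho,T)$ form a double cover of $R_{irr}(F)$. We also write $T$ for the induced maps on $V_{2r}$, on cochains and on cohomology.

\begin{lemma}\label{lem:T}
We have $T^2=-1$. The $\pm i$ eigenspaces $E^\pm\subset H^1(F)$ of $T$ are Lagrangian.
\end{lemma}

\begin{proof}
By Schur's lemma, $T^2=\pm1$ on $V_2$. Let $p$ be a fixed point of $\tau$. The group $\pi_1(F,p)$ has generators $x_j$ with $\tau_*(x_j)=x_j^{-1}$, so $T_p\in G$ conjugates each $\rho(x_j)$ to its inverse. If $T_p^2=1$, then $T_p=\pm1$. Hence $\rho(x_j)^2=1$ and $\rho(x_j)=\pm1$ for all $j$, contrary to irreducibility.

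Since $\tau$ preserves the orientation, $T$ is an isometry of $H^1(F)$. For $x,y$ in the same eigenspace, we get $\langle x,y\rangle=\langle Tx,Ty\rangle=-\langle x,y\rangle$. Thus $E^+$ and $E^-$ are complementary isotropic subspaces.
\end{proof}

Now let $M=M_1\cup_SM_2$. Here $S$ is either a closed surface of genus two, or the intersection of a knot exterior with a Conway sphere. In the second case, $\tau$ is one of the three mutation involutions of $S$. It again has a lift $T$, unique up to sign, whenever $\rho$ is irreducible on $S$; see Section \ref{sec:tube}. Regluing $M_1$ to $M_2$ by $\tau$, and the local systems by $T$, defines $M^\tau$ and $\rho^\tau$. Since $S$ separates, the conjugacy class of $\rho^\tau$ does not depend on the sign of $T$. Mutating a second time returns $(M,\rho)$.

We use the following form of Ruberman's theorem \cite{Ru}; see also \cite{Ti} and \cite[Sec.\ 3.1.1]{Po}. If $M$ is a hyperbolic knot exterior and $S$ is essential, then $M^\tau$ is hyperbolic, and the mutant of a lift of the holonomy of $M$ is a lift of the holonomy of $M^\tau$. The meridian trace is unchanged, so
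\begin{equation}\label{eq:hol}
(\rho_K^\pm)^\tau=\rho_{K^\tau}^\pm.
\end{equation}
Note that $\rho_K^\pm$ is faithful on $\pi_1(S)$, and hence irreducible on $S$.

\subsection{The gluing formula}

Keep the above notation, and suppose that $V$ is acyclic on $M$. The cohomology of $S$ is concentrated in degree one. By Mayer--Vietoris, so is that of each $M_k$. Moreover, the maps $H^1(M_k)\to H^1(S)$ are injective, and their images $L_k$ satisfy
\begin{equation}\label{eq:MV}
H^1(S)=L_1\oplus L_2.
\end{equation}
Let $\Psi$ be the endomorphism of $H^1(S)$ which equals $T$ on $L_1$ and the identity on $L_2$.

\begin{lemma}[{cf.\ \cite[Sec.\ 2.3]{MP1}}]\label{lem:glue}
If $\det\Psi=1$, then $\sigma_{2r}\circ\rho^\tau$ is acyclic and $\tor_{2r}(M^\tau,\rho^\tau)=\tor_{2r}(M,\rho)$.
\end{lemma}

\begin{proof}
Choose a $\tau$-invariant triangulation of $S$ and extend it over $M_1$ and $M_2$. The cochain complexes of $M$ and $M^\tau$ are the kernels of the two surjections $C^*(M_1)\oplus C^*(M_2)\to C^*(S)$ given by
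\[
(x,y)\mapsto x|_S-y|_S\qquad\text{and}\qquad(x,y)\mapsto T(x|_S)-y|_S.
\]
Both short exact sequences are compatible with the preferred volume elements, because $T$ permutes the cells and is unimodular. The first surjection induces an isomorphism $\beta$ on cohomology, and the second induces $\Psi\beta$. Hence the complex of $M^\tau$ is acyclic.

Fix bases of $H^1(M_1)$, $H^1(M_2)$ and $H^1(S)$. The multiplicativity of torsion \cite{Mi,Tu} expresses the torsion of $M$ in terms of the torsions of $M_1$, $M_2$ and $S$, the number $\det\beta$, and a sign which depends only on the dimensions of the cochain and cohomology groups. The formula for $M^\tau$ is identical, except that $\det\beta$ is replaced by $\det(\Psi\beta)$.
\end{proof}

\section{The parity theorem}

This section contains the proof of Theorem \ref{thm:C}. We fix $r\geq1$ throughout.

\subsection{The family determined by handlebodies}

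We need two facts about a closed oriented surface $\Sigma$ of genus $g$.
\begin{enumerate}
\item If $g\geq2$, then $R(\Sigma)$ is an irreducible variety \cite{RBC}. Hence $R_{irr}(\Sigma)$ is connected.
\item If $g\geq3$, then $X_{irr}(\Sigma)$ is simply connected.
\end{enumerate}
For (2), recall that $X_{irr}(\Sigma)$ is homeomorphic to the moduli space of stable $G$-Higgs bundles \cite{Hi,Do}. This is a connected complex manifold. It contains, as a Zariski open subset, the cotangent bundle of the moduli space of stable rank two bundles with trivial determinant. The latter space is simply connected for $g\geq3$ \cite{DU}, and the inclusion of a nonempty Zariski open subset is surjective on fundamental groups.

Suppose that $H$ is a handlebody with boundary $\Sigma$ and that $\rho\in R_{irr}(H)\subset R_{irr}(\Sigma)$. Since $\pi_1(\Sigma)\to\pi_1(H)$ is onto, $H^1(H)\to H^1(\Sigma)$ is injective. Its image $L_H$ is a Lagrangian.

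\begin{proposition}\label{prop:family}
Let $g\geq3$. One can choose one of the two families of Lagrangians in $H^1(\Sigma)$, continuously in $\rho\in R_{irr}(\Sigma)$, so that it contains $L_H$ for every handlebody $H$ bounded by $\Sigma$ and every $\rho\in R_{irr}(H)$.
\end{proposition}

\begin{proof}
The spaces $H^1(\Sigma)$ form an orthogonal vector bundle over $R_{irr}(\Sigma)$. The families of Lagrangians in its fibers form a double cover. Conjugation by $G$ lifts to this cover, and $-1\in G$ acts trivially on it, since scalars preserve every subspace. As $R_{irr}(\Sigma)\to X_{irr}(\Sigma)$ is a principal $\PSL$-bundle, the cover descends to $X_{irr}(\Sigma)$. It is therefore trivial, by (2).

The set $R_{irr}(H)$ is Zariski open in $G^g$, so it is connected. The subspace $L_H$ has constant dimension and varies continuously over this set. Hence $H$ selects one of the two sheets of the cover. We must show that this sheet is independent of $H$.

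Every handlebody is determined by a \emph{cut system}, that is, by $g$ disjoint curves on $\Sigma$ with connected complement. Hatcher and Thurston \cite{HT} proved that any two cut systems are related by isotopies and moves of the following kind: one curve is replaced by another which meets it transversely in one point and is disjoint from the remaining curves. Suppose that $H$ and $H'$ differ by one such move. Then $Y=H\cup_\Sigma H'$ is the connected sum of $g-1$ copies of $S^1\times S^2$. Its fundamental group is free of rank $g-1\geq2$, so we may choose $\rho\in R_{irr}(Y)$. Mayer--Vietoris gives
\[
\dim(L_H\cap L_{H'})=\dim H^1(Y)=2r(g-2).
\]
This number is even, so $H$ and $H'$ select the same sheet.
\end{proof}

We call a Lagrangian in $H^1(\Sigma)$ \emph{distinguished} if it lies in the family given by Proposition \ref{prop:family}.

In genus two, we need to compare one handlebody with the eigenspaces of $T$. Fix a handlebody $H_0$ with boundary $F$ over which $\tau$ extends as the standard half-turn.

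\begin{lemma}\label{lem:H0}
For $\rho\in R_{irr}(H_0)$, we have $\dim(L_{H_0}\cap E^\pm)=r$.
\end{lemma}

\begin{proof}
The lift $T$ extends over $H_0$, because $\pi_1(F)\to\pi_1(H_0)$ is onto. The handlebody retracts equivariantly onto a theta graph, on which $\tau$ exchanges the two vertices and reflects each of the three edges. At the midpoint of an edge, $T$ acts on $V_2$ with eigenvalues $i,-i$, and so it acts on $V_{2r}$ with trace zero. Thus $T$ has trace zero on both cochain groups of the graph. Since $H^0(H_0)=0$, it also has trace zero on $H^1(H_0)\cong L_{H_0}$. This space has dimension $2r$, and the eigenvalues of $T$ are $\pm i$.
\end{proof}

\subsection{Compression bodies}

Let $N$ be as in Theorem \ref{thm:C}. Choose a Heegaard splitting $N=C\cup_\Sigma C'$ of genus $g\geq3$ into compression bodies, such that $\partial_-C=F$ and $\partial_-C'$ is the union of the $k\geq 0$ boundary tori. Then
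\[
\pi_1(C)\cong\pi_1(F)*\Z^{*(g-2)},\qquad \pi_1(C')\cong(\Z^2)^{*k}*\Z^{*(g-k)}.
\]
Both groups are quotients of $\pi_1(\Sigma)$. We may therefore regard $H^1(C)$ and $H^1(C')$ as subspaces of $H^1(\Sigma)$. In each of the next two lemmas, the representation is only required to be defined on the compression body concerned.

\begin{lemma}\label{lem:Cprime}
Let $\rho\in R_{irr}(C')$, and suppose that $V$ is acyclic on $\partial_-C'$. Then $H^1(C')$ is a distinguished Lagrangian.
\end{lemma}

\begin{proof}
Let $U\subset R(C')$ be the Zariski open set of representations satisfying the hypotheses. The variety of commuting pairs in $G$ is irreducible \cite{Ri}. Hence $R(C')$ is irreducible and $U$ is connected. Over $U$ we have $H^1(\partial C')=H^1(\Sigma)$, so $H^1(C')$ is Lagrangian. In particular, it has constant dimension and varies continuously. It suffices to check the assertion at one point of $U$.

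Fill the tori with solid tori, obtaining a handlebody $H$ bounded by $\Sigma$. Choose $\rho\in R_{irr}(H)$ such that the eigenvalues of the cores of these solid tori are not roots of unity. Then $V$ has no invariants on any of the tori. By duality and the vanishing of the Euler characteristic, it is acyclic on them, so $\rho\in U$. Since $C'\subset H$, we have $L_H\subset H^1(C')$. Both spaces are Lagrangian, so they are equal.
\end{proof}

\begin{lemma}\label{lem:C}
Let $\rho\in R(C)$ be irreducible on $F$. Then
\[
\Lambda^\pm:=\{z\in H^1(C): z|_F\in E^\pm\}
\]
is a Lagrangian in $H^1(\Sigma)$. It is distinguished if and only if $r$ is even.
\end{lemma}

\begin{proof}
Up to homotopy, $C$ is the wedge of $F$ and $g-2$ circles. Since $H^0(F)=0$, the restriction $H^1(C)\to H^1(F)$ is onto with kernel of dimension $2r(g-2)$. Hence $\dim\Lambda^\pm=2r(g-1)$. For two classes on $C$, their pairing on $\Sigma$ agrees up to sign with their pairing on $F$. As $E^\pm$ is isotropic, $\Lambda^\pm$ is Lagrangian.

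The subspace $\Lambda^\pm$ depends continuously on $(\rho,T)$. These pairs form a double cover of the connected space $R_{irr}(F)\times G^{g-2}$. By lifting a path, we may therefore assume that $\rho|_F$ extends over $H_0$. Then $\rho$ extends over the handlebody $H=H_0\cup_FC$, and Mayer--Vietoris gives
\[
L_H=\{z\in H^1(C): z|_F\in L_{H_0}\}.
\]
It follows from Lemma \ref{lem:H0} that $\dim(\Lambda^\pm\cap L_H)=2r(g-2)+r$. Since $L_H$ is distinguished, this proves the lemma.
\end{proof}

\subsection{Completion of the argument}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The map $\pi_1(\Sigma)\to\pi_1(N)$ is onto, so $\rho$ is irreducible on $\Sigma$ and on $C'$. Because $H^0(\Sigma)=0$, Mayer--Vietoris identifies $H^1(N)$ with $H^1(C)\cap H^1(C')\subset H^1(\Sigma)$. Under this identification,
\[
\{z\in H^1(N): z|_F\in E^\pm\}=\Lambda^\pm\cap H^1(C').
\]
By Lemmas \ref{lem:Cprime} and \ref{lem:C}, the two Lagrangians on the right lie in the same family exactly when $r$ is even. The dimension of their intersection is thus congruent to $r$ modulo $2$.
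\end{proof}

\section{Invariance under genus two mutation}

In this section $r=1$. We prove Theorems \ref{thm:Ap} and \ref{thm:A} and Corollary \ref{cor:poly}, and then examine non-separating surfaces.

\subsection{Separating surfaces}

\begin{proof}[Proof of Theorem \ref{thm:Ap}]
By symmetry, we may suppose that $\rho$ is acyclic. Since $V$ is self-dual, duality gives $H^*(M,\partial M)=0$, and hence $H^*(\partial M)=0$. Writing $M=M_1\cup_FM_2$, we can therefore apply Theorem \ref{thm:C} to $M_1$. For each sign, it provides a nonzero class on $M_1$ whose restriction lies in $E^\pm$.

The restriction $H^1(M_1)\to H^1(F)$ is injective. Its image $L_1$ is Lagrangian, so it has dimension two. Consequently $L_1$ is the sum of a line in $E^+$ and a line in $E^-$. Thus $T$ preserves $L_1$, and
\[
\det\Psi=\det(T|_{L_1})=i\cdot(-i)=1.
\]
The theorem follows from Lemma \ref{lem:glue}.
\end{proof}

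\begin{proof}[Proof of Theorem \ref{thm:A}]
A closed surface in $S^3$ separates. If $F$ is incompressible in $M$, the result follows from Theorem \ref{thm:Ap} and \eqref{eq:hol}.

Suppose that $F$ is compressible. By \cite[Prop.\ 2.1 and Rem.\ 2.2]{DGST}, either $M^\tau$ is obtained by mutating along essential tori, or there is a homeomorphism $M\to M^\tau$ which restricts on the boundary to the identity or the elliptic involution. There are no essential tori, since $M$ is hyperbolic. The homeomorphism preserves the orientation and the meridional slope, so it identifies $\rho_K^\pm$ with $\rho_{K^\tau}^\pm$ by Mostow rigidity.
\end{proof}

\subsection{The torsion polynomial}

Let $\alpha\colon\pi_1(M)\to\Z$ be the linking number with $K$. Once lifts of the cells to the infinite cyclic cover are fixed, the torsion of $\rho_K^+\otimes t^\alpha$ is a power of $t$ times $\cT_K(t)$, and $\cT_K$ is normalized by $\cT_K(t)=\cT_K(t^{-1})$; see \cite{DFJ}. At $t=\zeta\in\C^*$, this polynomial gives the torsion of $\rho_K^+\otimes\zeta^\alpha$ if that representation is acyclic, and vanishes otherwise.

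\begin{proof}[Proof of Corollary \ref{cor:poly}]
As above, we may assume that $F$ is incompressible. Let $M_1$ be the side with $\partial M_1=F$. The Mayer--Vietoris sequence of $S^3$ shows that $H_1(F;\Z)\to H_1(M_1;\Z)$ is onto, so $\alpha(\pi_1(M_1))=w\Z$. The infinite cyclic covers of $M$ and $M^\tau$ agree over $M_2$. Choose the same lifts of the cells of $M_2$ in both, lifting all cells of $F$ to one component of its preimage. In each cover, lift the cells of $M_1$ to the adjacent component of the preimage of $M_1$.

Suppose that $\zeta^{2w}=1$. Then $\zeta^\alpha$ takes the values $\pm1$ on $M_1$. Hence $\rho_K^+\otimes\zeta^\alpha$ is $G$-valued on $M_1$ and irreducible on $F$, and our bases over $M_1$ are all unimodular for a single flat volume form. The proofs of Lemma \ref{lem:glue} and Theorem \ref{thm:Ap} apply unchanged: they require nothing of the determinant over $M_2$, and $M_1$ has no boundary tori. The mutant local system is that of $\rho^+_{K^\tau}\otimes\zeta^{\alpha}$, since a rank one local system on a knot exterior is determined by its meridional holonomy.

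We have thus found fixed representatives $t^a\cT_K$ and $t^b\cT_{K^\tau}$ which agree at every $\zeta\in\C^*$ with $\zeta^{2w}=1$. This proves the congruence. If $w=0$, the two representatives are equal, and symmetry forces $a=b$.
\end{proof}

\subsection{Non-separating surfaces}

When $F$ does not separate, one can still reglue the local system. The two lifts $\pm T$ then give two mutants of $\rho$. It can happen that neither has the same torsion as $\rho$.

\begin{proposition}\label{prop:nonsep}
There is a closed hyperbolic $3$-manifold $M$ which fibers over the circle with fiber $F$ of genus two, and a lift $\rho$ of its holonomy, with the following property. Both mutants of $\rho$ along $F$ are lifts of the holonomy of $M^\tau$, and both have torsion different from $\tor_2(M,\rho)$.
\end{proposition}

\begin{proof}
Let $\phi$ be a pseudo-Anosov map of $F$ commuting with $\tau$. Its mapping torus $M_\phi$ is hyperbolic, by Thurston's theorem. Restrict a lift of the holonomy to $F$. The two extensions of this local system to $M_\phi$ correspond to the two flat lifts $\pm\Phi$ of $\phi$. By Schur's lemma $\Phi T=\pm T\Phi$, and after replacing $\phi$ by $\phi^2$ we may assume that the sign is $+$.

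Now $\Phi$ is an isometry of $H^1(F)=E^+\oplus E^-$ preserving both summands. It acts by some $B$ on $E^+$, and by the inverse transpose of $B$ on $E^-\cong(E^+)^*$. Put $a=\Tr B$ and $d=\det B$. Squaring $\phi$ once more if necessary, we may assume that $d^2\neq-1$.

The mutant manifold is $M_{\tau\phi}$, and the mutant local systems correspond to $\pm T\Phi$. They are lifts of the holonomy, because this is true on the common double cover $M_{\phi^2}$. All four local systems are acyclic \cite{MP2}. The torsion of a mapping torus is the determinant of one minus the monodromy on $H^1(F)$, or its inverse, depending on conventions. For our four local systems, these determinants are the values at $c=\pm1$ and $c=\pm i$ of
\[
f(c)=\det(1-cB)\det(1-c^{-1}B^{-1})=\frac{(1-ca+c^2d)^2}{c^2d}.
\]
We compute
\[
f(1)+f(-1)-f(i)-f(-i)=4(d+d^{-1})\neq0.
\]
Hence the sets $\{f(1),f(-1)\}$ and $\{f(i),f(-i)\}$ are different. An element of one which is not in the other gives the required $\rho$, on either $M_\phi$ or $M_{\tau\phi}$.
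\end{proof}

\section{Conway mutation and the four-dimensional torsion}

We now prove Theorems \ref{thm:Bp} and \ref{thm:B}. Throughout this section $M=M_1\cup_SM_2$ is the exterior of a knot $K\subset S^3$, split along a four-holed sphere into two tangle exteriors, and $\rho$ is irreducible on $S$.

\subsection{Tubing the Conway sphere}\label{sec:tube}

We recall a construction from \cite{Ru}; see also \cite[Lem.\ 2.5]{DGST}. The three mutation involutions, together with the identity, form a Klein four-group which acts simply transitively on the components of $\partial S$. Let $\tau_k$ be the involution which exchanges the two ends of each strand of the $k$-th tangle. Since $K$ is connected, $\tau_1\neq\tau_2$, so these two elements generate the group.

Write $F=\partial M_1=S\cup A$, where $A=A_1\sqcup A_2$ consists of the annuli around the strands. The involution $\tau_1$ extends over each $A_j$ as a half-turn exchanging its two boundary circles. The resulting involution of $F$ has six fixed points, so it is hyperelliptic. Its lift $T$ restricts to a lift of $\tau_1$ over $S$. Mutating $(M,\rho)$ by $\tau_1$ is the same as performing genus two mutation along a copy of $F$ pushed into $M_1$. The analogous statements hold for $\tau_2$.

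By Theorem \ref{thm:Ap}, each of these mutations preserves the hypotheses of Theorem \ref{thm:Bp}. It is therefore enough to prove that theorem for $\tau=\tau_1$. We assume its hypotheses from now on.

\subsection{The action on the annuli}

The meridians map to unipotent matrices, which are nontrivial since $\rho$ is irreducible. Hence $H^0(A_j;V_2)$ is a line. The lift $T$ acts on it by a scalar $s_j$, and $s_j=\pm i$ by Lemma \ref{lem:T}. For general $r$, the space $H^0(A_j;V_{2r})$ is the $(2r-1)$-st power of this line. We have
\[
H^1(A_j,\partial A_j;V_{2r})\cong H^1(A_j,\partial A_j;\C)\otimes H^0(A_j;V_{2r}),
\]
and $\tau$ acts on the first factor by $-1$.

Let $I_r\subset H^1(F;V_{2r})$ be the kernel of restriction to $S$. Since $H^0(S)=0$, the exact sequence of the pair and excision give $I_r\cong H^1(A,\partial A)$. Thus $I_r$ is a plane, and
\begin{equation}\label{eq:eigen}
T\text{ acts on }I_r\text{ with eigenvalues }-s_1^{2r-1}\text{ and }-s_2^{2r-1}.
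\end{equation}
The cup product pairs $H^1(A,\partial A)$ perfectly and $T$-invariantly with $H^1(A)$. Hence $I_r^\perp$ is the kernel of restriction to $A$. A class vanishes on $A$ if and only if it vanishes on $\partial A=\partial S$. In particular $I_r\subset I_r^\perp$, so $I_r$ is isotropic.

\begin{lemma}\label{lem:sign}
We have $s_1=-s_2$.
\end{lemma}

\begin{proof}
Take $r=1$, so that $\dim E^\pm=2$. If $s_1=s_2$, then \eqref{eq:eigen} shows that $I_1$ is $E^+$ or $E^-$. Theorem \ref{thm:C} then gives a nonzero class in $H^1(M_1;V_2)$ whose restriction to $F$ lies in $I_1$. This class vanishes on $S$. But restriction to $S$ is injective, because $\rho$ is acyclic on $M$.
\end{proof}

\subsection{Parabolic cohomology}

We now take $V=V_4$, and suppose that it is acyclic on $M$. Write $I=I_2$. By \eqref{eq:eigen} and Lemma \ref{lem:sign}, the eigenvalues of $T$ on $I$ are $i$ and $-i$. The same holds on the dual space $H^1(A)$. Therefore
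\begin{equation}\label{eq:IE}
\dim(I\cap E^\pm)=1\qquad\text{and}\qquad\det(T|_{H^1(A)})=1.
\end{equation}

The spaces $H^1(F)$ and $H^1(S)$ have dimension $8$, and $H^1(\partial S)$ has dimension $4$. The restriction $H^1(S)\to H^1(\partial S)$ is onto, since $H^2(S,\partial S)\cong H_0(S)=0$. Its kernel $P$, the parabolic cohomology of $S$, thus has dimension $4$. Restriction from $F$ to $S$ gives a $T$-equivariant injection $I^\perp/I\to P$, which is an isomorphism for dimension reasons.

Let $D_k\subset H^1(\partial S)$ be the image of the first cohomology of the two annuli in $\partial M_k$. It has dimension two, and it contains the image of $L_k$. By \eqref{eq:MV}, the images of $L_1$ and $L_2$ span $H^1(\partial S)$. Hence each $L_k$ maps onto $D_k$, and
\begin{equation}\label{eq:graded}
H^1(\partial S)=D_1\oplus D_2,\qquad P=(L_1\cap P)\oplus(L_2\cap P).
\end{equation}

\begin{lemma}\label{lem:par}
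The space $L_1\cap P$ is a $T$-invariant plane, on which $T$ has eigenvalues $i$ and $-i$.
\end{lemma}

\begin{proof}
Let $L\subset H^1(F)$ be the image of $H^1(M_1)$, which is Lagrangian. Since $H^1(M_1)$ injects into $H^1(S)$, we have $H^1(M_1)\cong L$ and $L\cap I=0$. Theorem \ref{thm:C} with $r=2$ gives $[L,E^\pm]=0$. Lemma \ref{lem:reduce} and \eqref{eq:IE} give $[L,L_I]=0$ and $[E^\pm,E^\pm_I]=1$. By \eqref{eq:cocycle},
\[
[L_I,E_I^\pm]=1.
\]
Both $L_I$ and $E_I^\pm$ contain the plane $I$. It follows that $L_I/I$ and $E_I^\pm/I$ meet in a subspace of odd dimension, which is in particular nonzero. Under $I^\perp/I\cong P$, the plane $L_I/I$ corresponds to $L_1\cap P$, while $T$ acts on $E_I^\pm/I$ by $\pm i$. So this plane contains an eigenvector for each of the two eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Bp}]
By symmetry, we may suppose that $V_4$ is acyclic on $M$. Lemma \ref{lem:par} and \eqref{eq:graded} show that $\Psi$ preserves $P$ and has determinant $1$ there. On $H^1(S)/P=D_1\oplus D_2$, it induces $T$ on $D_1$ and the identity on $D_2$. The isomorphism $H^1(A)\cong D_1$ is $T$-equivariant, so the induced map has determinant $1$ by \eqref{eq:IE}. Hence $\det\Psi=1$, and Lemma \ref{lem:glue} applies.
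\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
As in \cite{MP1}, we may assume that $S$ is essential, since otherwise the mutation does not change the knot. Then $\rho_K^+$ is irreducible on $S$. Both $\rho_K^+$ and $\sigma_4\circ\rho_K^+$ are acyclic by \cite{MP2}. The result follows from Theorem \ref{thm:Bp} and \eqref{eq:hol}.
\end{proof}

\begin{remark}
The parabolic cohomology of $S$ with coefficients in $V_{2r}$ has dimension $4r$ when the meridian trace is $-2$, and $4r-4$ when it is $+2$. The parity condition forces a Lagrangian to be $T$-invariant only when this dimension is at most four. This accounts for the three cases $\tor_2(M,\rho_K^\pm)$ and $\tor_4(M,\rho_K^+)$, and is consistent with the computations in \cite{MP1} showing that the next cases are not invariant.
\end{remark}

\begin{thebibliography}{DGST}

\bibitem[AV]{AV} A. Abdurrahman and A. Venkatesh, \emph{Symplectic $L$-functions and symplectic Reidemeister torsion (mod squares)}, arXiv:2303.13436.

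\bibitem[AM]{AM} M. Abouzaid and C. Manolescu, \emph{A sheaf-theoretic model for $\SL$ Floer homology}, J. Eur. Math. Soc. \textbf{22} (2020), 3641--3695.

\bibitem[DU]{DU} G. Daskalopoulos and K. Uhlenbeck, \emph{An application of transversality to the topology of the moduli space of stable bundles}, Topology \textbf{34} (1995), 203--215.

\bibitem[Do]{Do} S. Donaldson, \emph{Twisted harmonic maps and the self-duality equations}, Proc. London Math. Soc. \textbf{55} (1987), 127--131.

\bibitem[DFJ]{DFJ} N. Dunfield, S. Friedl and N. Jackson, \emph{Twisted Alexander polynomials of hyperbolic knots}, Exp. Math. \textbf{21} (2012), 329--352.

\bibitem[DGST]{DGST} N. Dunfield, S. Garoufalidis, A. Shumakovitch and M. Thistlethwaite, \emph{Behavior of knot invariants under genus 2 mutation}, New York J. Math. \textbf{16} (2010), 99--123.

\bibitem[HT]{HT} A. Hatcher and W. Thurston, \emph{A presentation for the mapping class group of a closed orientable surface}, Topology \textbf{19} (1980), 221--237.

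\bibitem[Hi]{Hi} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987), 59--126.

\bibitem[MP1]{MP1} P. Menal-Ferrer and J. Porti, \emph{Mutation and $\SL$-Reidemeister torsion for hyperbolic knots}, Algebr. Geom. Topol. \textbf{12} (2012), 2049--2067; arXiv:1108.2460.

\bibitem[MP2]{MP2} P. Menal-Ferrer and J. Porti, \emph{Twisted cohomology for hyperbolic three manifolds}, Osaka J. Math. \textbf{49} (2012), 741--769.

\bibitem[Mi]{Mi} J. Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. \textbf{72} (1966), 358--426.

\bibitem[Mu]{Mu} D. Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), 181--192.

\bibitem[Po]{Po} J. Porti, \emph{Reidemeister torsion, hyperbolic three-manifolds, and character varieties}, arXiv:1511.00400.

\bibitem[RBC]{RBC} A. Rapinchuk, V. Benyash-Krivetz and V. Chernousov, \emph{Representation varieties of the fundamental groups of compact orientable surfaces}, Israel J. Math. \textbf{93} (1996), 29--71.

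\bibitem[Ri]{Ri} R. Richardson, \emph{Commuting varieties of semisimple Lie algebras and algebraic groups}, Compositio Math. \textbf{38} (1979), 311--327.

\bibitem[Ru]{Ru} D. Ruberman, \emph{Mutation and volumes of knots in $S^3$}, Invent. Math. \textbf{90} (1987), 189--215.

\bibitem[SW]{SW} W. Sawin and M. M. Wood, \emph{Finite quotients of 3-manifold groups}, arXiv:2203.01140.

\bibitem[Ti]{Ti} S. Tillmann, \emph{Character varieties of mutative 3-manifolds}, Algebr. Geom. Topol. \textbf{4} (2004), 133--149.

\bibitem[Tu]{Tu} V. Turaev, \emph{Reidemeister torsion in knot theory}, Russian Math. Surveys \textbf{41} (1986), 119--182.

\end{thebibliography}
\end{document}
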